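# The quantum metric and the polarization define the same localization length in gapless localized rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faugno and Ozawa observed numerically that the many-body quantum metric $g_N$ and Resta's localization parameter $D_N$ nearly coincide in highly excited localized states. We derive the thermodynamic limit and the finite-size law behind this observation. Given local integrals of motion and an exponentially small lower bound on the level spacing, $|g_N-D_N|\le L^{-2+o(1)}$ in every eigenstate of a ring of length $L$. In typical eigenstates both quantities converge to one deterministic number. Their relative difference $\Delta$ decays as $L^{-2}$, with a coefficient fixed by the fourth cumulant of the polarization. We prove the hypotheses for the Anderson insulator at every disorder strength and for interacting rings with weak links. For interacting rings with uniformly distributed bond strengths, they follow at strong disorder from limited level attraction. For the Anderson and uniformly distributed bond models, $\lim_L L^2\Delta$ tends to $\pi^2/24$ at strong disorder, independently of interaction and filling.

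## I. Introduction

Disorder can prevent an isolated quantum system from thermalizing. Without interactions this is Anderson localization, which is rigorously understood in one dimension [1,2]. With interactions it is many-body localization (MBL), described by local integrals of motion (LIOMs) [3]. Imbrie proposed a proof of MBL under an assumption on level statistics, limited level attraction (LLA) [4]. Proofs for open chains under LLA were recently given by De Roeck, Hannani and Huveneers [5] and by Borgnia et al. [6]. LLA itself remains unproved.

The modern theory of insulators offers two definitions of a localization length on a ring. One uses the expectation value $z_N$ of the twist operator [7], and the other uses the quantum metric with respect to flux [8]. Their equivalence was developed for ground states. In that setting $\ln|z_N|$ is read as a finite-difference approximation to a second cumulant, with errors of order $L^{-2}$ [8,9]. Rigorous estimates such as $|z_N|=1-O(1/L)$, or insensitivity to the flux, rely on an energy gap [10,11]. The twist operator and the sensitivity to boundary conditions have also been used as probes of MBL [12].

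Faugno and Ozawa [13] compared the two definitions in the middle of the spectrum of interacting rings with up to 18 sites. They found agreement in the localized regime and proposed the mismatch $\Delta$ as an indicator of the MBL crossover. They left open whether the metric, which contains exponentially small energy denominators, has a thermodynamic limit. They also asked how $g_N$, $D_N$ and $\Delta$ scale.

Here we answer both questions on the localized side. The mechanism is that the current through a bond is the time derivative of a quasilocal operator, up to an error much smaller than the level spacing. This construction adapts quasi-adiabatic continuation and the charge-splitting argument used for gapped ground states [14]. A comparison between exponentially small perturbations and the level spacing also underlies the stability criterion of Ref. [6].

## II. Polarization and the quantum metric without a gap

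We consider hardcore bosons with

$$
H=\sum_j \xi_j\left[-t\,(b^\dagger_{j+1}b_j+b^\dagger_jb_{j+1})+U n_jn_{j+1}\right]+\sum_j\mu_jn_j ,\qquad t>0 .
\tag{1}
$$

The $\mu_j$ are independent and uniform on $[0,2W]$, which is equivalent to $[-W,W]$ at fixed particle number. The bond factors $\xi_j\in(0,1]$ are independent, identically distributed and independent of $\mu$. The model of Ref. [13] has $\xi_j\equiv1$.

A *system* is an open chain or a ring. Its spectrum is almost surely simple, since its discriminant is a polynomial in $\mu$ that is nonzero at large generic $\mu$.

Let $H(A)$ be obtained by multiplying $b^\dagger_{j+1}b_j$ by $e^{iA_j}$. The bond currents are $J_j=\partial H/\partial A_j|_{A=0}$, and $J=\sum_jJ_j$. A flux $\theta$ corresponds to $A_j=\theta/L$. Put $q=2\pi/L$, $X=\sum_x x\,n_x$ and $n=N/L$. For an $N$-particle eigenstate $\psi$ of the ring at zero flux, define

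$$
g_N=\frac{4\pi^2N}{L^2}\sum_{\psi'\neq\psi}\frac{|\langle\psi'|J|\psi\rangle|^2}{(E_{\psi'}-E_\psi)^2},\qquad
D_N=-N\ln|z_N|^2,\qquad z_N=\langle e^{iqX}\rangle .
$$

As in Ref. [13], $\Delta=|g_N-D_N|/(g_N+D_N)$ and $\ell_N=\sqrt{D_N}/2\pi n$. The structure factor is $S(q)=L^{-1}\sum_{x,y}e^{iq(x-y)}(\langle n_xn_y\rangle-\langle n_x\rangle\langle n_y\rangle)$.

Let $T_{j,s}$ be the normalized partial trace onto the sites within distance $s$ of $j$. Our hypotheses involve constants $C,b,\kappa>0$ and $\beta\in(0,1]$, and a nondecreasing function $\varphi(s)\ge\kappa s$.

**(L) LIOMs on open chains.** For a chain of $m$ sites and each $r\ge1$, the following holds with probability at least $1-Cm^Ce^{-br^\beta}$. There are commuting conserved operators $\tau_1,\dots,\tau_m$ with eigenvalues $\pm1$ that label the eigenstates, unitaries $\sigma_a$ that flip only $\tau_a$, and centers $x_a$. For all $s\ge r$,

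$$
\|\tau_a-T_{x_a,s}\tau_a\|\le Cm^Ce^{-\varphi(s)},\qquad \|[\sigma_a,O]\|\le Cm^Ce^{-\varphi(s)}\|O\| .
$$

Here $O$ is any number-conserving operator supported on an interval farther than $s$ from $x_a$.

**(G) Level spacing.** For a system of $m$ sites, the minimal level spacing $\delta$, in units of $W$, is at least $e^{-\varphi(m/100)/10}$ with probability at least $1-Cm^Ce^{-bm^\beta}$. If $U=0$ and the $\tau_a$ are quadratic in the Jordan–Wigner fermions, $\delta$ may be the one-body spacing.

**Theorem 1.** *Assume (L) and (G), and fix $\eta,p>0$.*

*(i) With probability $1-O(L^{-p})$, every eigenstate of the ring satisfies*

$$
g_N\le L^\eta,\qquad |g_N-D_N|\le L^{-2+\eta},\qquad |g_N-nL^2S(q)|\le L^{-2+\eta}.
$$

*(ii) Fix $n\in(0,1)$ and draw $\psi$ uniformly from the eigenstates with $N=nL$. There are deterministic constants $c_2>0$ and $c_4$ such that, with probability $1-O(L^{-p})$,*

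$$
g_N=4\pi^2n\,c_2+O(L^{-1/2+\eta}),\qquad
L^2(g_N-D_N)=\tfrac43\pi^4n\,c_4+O(L^{-1/2+\eta}).
$$

*In particular, in probability,*

$$
\ell_N^2\to\ell^2=\frac{c_2}{n},\qquad L^2\Delta\to\frac{\pi^2|c_4|}{6c_2}.
\tag{2}
$$

Since $p$ is arbitrary, (ii) also holds for states drawn from any energy window containing an inverse polynomial fraction of the sector. The table summarizes the status of the hypotheses.

| Model | Status of (L) and (G) |
|---|---|
| $U=0$, $\xi_j\equiv1$, every $W>0$ | Proved (Proposition 1) |
| Any $U$, $\xi_j$ uniform on $[0,1]$, large $W$ | Follow from LLA (Proposition 3) |
| Any $U$, weak links, every $W>0$ | Proved (Proposition 4) |
| $U\ne0$, $\xi_j\equiv1$ | Assumed |

## III. Derivation of the thermodynamic limit

In this section energies are measured in units of $W$. The constant $C$ may change from line to line. It may depend on an upper bound for $(t+|U|)/W$, but not on $\kappa$ or $b$.

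Consider a system with at most $M$ sites. Call the disorder *good* if (L) and (G) hold, at a given $r$, for this system and all its open subchains with at least $r$ sites. This fails with probability at most $CM^Ce^{-br^\beta}$. We work with good disorder, set $\epsilon_s=CM^Ce^{-\varphi(s)}$, and write $\approx$ for equality in norm up to $CM^Ce^{-\varphi(r)/2}$.

### A. Time averages are local

Let $\overline O^{\,\Gamma}$ be the infinite-time average of $O$ in a system $\Gamma$. This map is a contraction, and

$$
\|O-\overline O\|\le C\delta^{-1}\|[H,O]\| .
\tag{3}
$$

To see this, choose an integrable $f$ with $\int f(u)e^{iu\omega}du=1/\omega$ for $|\omega|\ge1$. Then $O-\overline O=\delta^{-1}\int f(u)\,e^{iuH/\delta}[H,O]e^{-iuH/\delta}du$.

For $U=0$ we apply Eq. (3) only to quadratic operators, which at fixed $N$ contain only one-body frequencies. Partial traces onto intervals keep operators quadratic.

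We say that an open chain $\Lambda$ *hosts* $\Gamma$ at $(j,d)$ if both contain the sites within $4d$ of $j$ with the same couplings, $|\Gamma|\le20d$, and $d\ge3r$. In that case $\lfloor d/3\rfloor\ge|\Gamma|/100$, so (G) gives $\epsilon_{\lfloor d/3\rfloor}/\delta_\Gamma\approx0$. A ring is hosted, with $d=\lfloor L/10\rfloor$, by the chain obtained by cutting it opposite to $j$.

**Lemma 1.** *Let $O$ conserve particle number, have $\|O\|\le1$, and be supported on an interval $I\subset\Lambda$.*

*(a) For $s\ge r$, $\overline O^{\,\Lambda}$ is within $\epsilon_s$ of an operator supported within $2s$ of $I$.*

*(b) If $\Lambda$ hosts $\Gamma$ at $(j,d)$ and $I$ lies within $d$ of $j$, then $\overline O^{\,\Gamma}\approx\overline O^{\,\Lambda}$.*

*(c) Under the conditions of (b), or if $\Gamma=\Lambda$, we have $\overline{OO'}^{\,\Gamma}\approx\overline O^{\,\Gamma}\,\overline{O'}^{\,\Gamma}$ whenever $\|O'\|\le1$ and $O'$ is supported farther than $2r$ from $I$.*

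*Proof.* Let $\mathcal S$ contain the labels $a$ with $x_a$ within $s$ of $I$. Let $\Pi$ be the product over $a\in\mathcal S$ of the maps $B\mapsto(B+\tau_aB\tau_a)/2$. The product over all labels is the time average in $\Lambda$. The remaining $\tau_a$ almost commute with $O$, so $\|\overline O^{\,\Lambda}-\Pi O\|\le\epsilon_s$.

The operator $\overline O^{\,\Lambda}$ is a function of the $\tau_a$, and flipping $\tau_a$ changes it by at most $\|[\sigma_a,O]\|$. It is therefore within $\epsilon_s$ of a function $h$ of $(\tau_a)_{a\in\mathcal S}$ with $\|h\|\le1$. Since $h$ commutes with $\Pi B$ for every $B$,

$$
\|[h,B]\|\le2\|B-\Pi B\|\le\sum_{a\in\mathcal S}\|[\tau_a,B]\| .
\tag{4}
$$

Averaging over unitaries $B$ supported farther than $2s$ from $I$ proves (a).

Now take $s=r$. For $a\in\mathcal S$, the truncation $T_{x_a,d}\tau_a$ has the same commutator with $H_\Gamma$ as with $H_\Lambda$. This commutator has norm at most $\epsilon_d$. By Eq. (3), $\tau_a$ is $\approx$ an operator conserved in $\Gamma$.

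It follows that $\overline{\Pi B}^{\,\Gamma}\approx\overline B^{\,\Gamma}$ whenever $\|B\|\le1$. Equation (4) with $B=e^{iuH_\Gamma}$ also gives $\overline h^{\,\Gamma}\approx h$. Thus

$$
\overline O^{\,\Gamma}\approx\overline{\Pi O}^{\,\Gamma}\approx\overline h^{\,\Gamma}\approx h\approx\overline O^{\,\Lambda},
$$

which is (b). For (c), insert $\Pi$ under the average and use $\Pi(OO')\approx(\Pi O)O'\approx\overline O^{\,\Gamma}O'$. ∎

### B. The polarization operator

In any system define $p_j$ by $i[p_j,H]=J_j-\overline{J_j}$ and $\overline{p_j}=0$. With $P=\sum_jp_j$, the metric is exactly

$$
g_N=Nq^2\langle P^2\rangle .
\tag{5}
$$

On an open chain, $p_j=Q_j-\overline{Q_j}$, where $Q_j=\sum_{x>j}n_x$.

**Lemma 2.** *(a) On an open chain, for $s\ge r$, we have $\|p_j-T_{j,3s}p_j\|\le\epsilon_s$ and $\|p_j\|\le5s+\epsilon_s$.*

*(b) If $\Lambda$ hosts $\Gamma$ at $(j,d)$, then $p_j'=T_{j,d}\,p_j^\Lambda$ satisfies*

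$$
\|J_j-i[p_j',H_\Gamma]\|\le\epsilon_{\lfloor d/3\rfloor}.
\tag{6}
$$

*Moreover, $\overline{J_j}^{\,\Gamma}\approx0$ and $p_j^\Gamma\approx p_j^\Lambda$.*

*Proof.* Conservation of $N$ gives

$$
p_j=\sum_{x>j}(n_x-\overline{n_x})=-\sum_{x\le j}(n_x-\overline{n_x}).
$$

By Lemma 1(a), the first form can be truncated on the left of $j-2s$ and the second on the right of $j+2s$, each with error $\epsilon_s$. For $x>j+5s$, the operator $n_x-\overline{n_x}$ is traceless and nearly supported outside the retained interval, so its partial trace is at most $\epsilon_s$. The other terms have norm at most one. This proves (a).

Equation (6) follows from $J_j=i[p_j^\Lambda,H_\Lambda]$ and $[p'_j,H_\Lambda]=[p'_j,H_\Gamma]$. It implies $\|\overline{J_j}^{\,\Gamma}\|\le\epsilon_{\lfloor d/3\rfloor}$, and the same bound for $\|[p'_j-p_j^\Gamma,H_\Gamma]\|$. Equation (3) and Lemma 1(b) then give

$$
p_j'-p_j^\Gamma\approx\overline{p_j'}^{\,\Gamma}\approx\overline{p_j'}^{\,\Lambda}\approx0 .\qquad∎
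$$

From now on $\hat p_j=T_{j,3r}p_j\approx p_j$.

### C. The twist operator as a local flow

For a number-conserving $O$ supported on an interval, let $O(A)$ be its conjugate by $\exp(i\sum_jA_jQ_j)$, with the $Q_j$ restricted to that interval. This operator depends only on the $A_j$ inside the interval. Define $V(A)$ as the solution at $u=1$ of

$$
\partial_uV=i\sum_jA_j\,\hat p_j(uA)\,V,\qquad V|_{u=0}=1 .
\tag{7}
$$

For a uniform field $A_j\equiv s$ we write $V_s$, $H(s)$ and $O(s)$.

**Lemma 3.** *In every eigenstate of the ring, $|z_N|\approx|\langle V_q\rangle|$.*

*Proof.* Let $V'_s$ be defined using the operators $p_j'$ of Lemma 2, with $d=\lfloor L/10\rfloor$. Then $V'_q\approx V_q$, and

$$
\partial_s\big[V_s'^\dagger H(s)V_s'\big]=V_s'^\dagger\sum_j\big(J_j-i[p'_j,H]\big)(s)\;V_s' .
$$

Each summand is a unitary conjugate of the operator in Eq. (6). Since $H(q)=e^{iqX}He^{-iqX}$, the unitary $Y=e^{-iqX}V'_q$ obeys $\|Y^\dagger HY-H\|\le\epsilon_{\lfloor d/3\rfloor}$. Hence $Y\psi$ is within $\epsilon_{\lfloor d/3\rfloor}/\delta\approx0$ of a multiple of $\psi$, which proves the claim.

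For $U=0$, $Y$ is, up to a phase, the second quantization of a one-body unitary, and the same estimate holds for the one-body matrices. Every orbital is then reproduced up to a phase, and so is their Slater determinant. ∎

### D. Cumulants are local

Define the conserved operators

$$
K^\Gamma(j_1,\dots,j_k)=i^{-k}\,\partial_{A_{j_1}}\cdots\partial_{A_{j_k}}\ln\overline{V(A)}^{\,\Gamma}\Big|_{A=0}.
$$

Let $\Lambda_{j,m}$ be the open chain $[j-m,j+m]$. Let $\mathsf K_k(j,m)$ be its conserved operator whose eigenvalue in each eigenstate is the ordinary joint cumulant $\mathrm{cum}(Q_j,X,\dots,X)$, with $k$ entries. Its norm is at most $Cm^{2k}$.

**Lemma 4.** *Let $2\le k\le9$ and $m\ge1000r$. If $\Gamma$ is an open chain containing $\Lambda_{j,m}$, or a ring with $L\ge10m$, then*

$$
\sum_{j_2,\dots,j_k}K^\Gamma(j,j_2,\dots,j_k)\approx\mathsf K_k(j,m).
$$

*Proof.* Take complex $A$ supported on the $k$ indices, with $|A_i|\le1/(CM^2)$. Then $V(A)$ is analytic and within $1/2$ of the identity. By Cauchy's estimate, an approximate identity between logarithms passes to their derivatives at the cost of a power of $M$.

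Join two indices if their distance is at most $10r$. If there is more than one cluster, write $A=A'+A''$ with $A'$ supported on one of them. Then $V(A)=V(A')V(A'')$ exactly. Lemma 1(c) makes the logarithm approximately additive, so the mixed derivative is $\approx0$. This argument applies both in $\Gamma$ and in $\Lambda_{j,m}$.

If there is a single cluster, $V(A)$ is supported within $m/8$ of $j$. Use as a common host either $\Gamma$ itself or the cut ring. It hosts $\Lambda_{j,m}$ around each relevant bond, with $d=\lfloor m/5\rfloor$. Lemma 2(b) compares the generators and Lemma 1(b) compares the averages. Together they give $K^\Gamma\approx K^{\Lambda_{j,m}}$.

Finally, on the open chain, replace $\hat p_i$ by $p_i$. Equation (7) is then solved by $V=e^{iB}e^{-i\overline B}$, with $B=\sum_iA_iQ_i$. In each eigenstate, $\ln\overline V$ is therefore the cumulant generating function of the commuting charges $Q_i$, with its linear term removed. Summing over $j_2,\dots,j_k$ completes the proof, because $\sum_iQ_i$ differs from $X$ by a multiple of $N$. ∎

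### E. Proof of Theorem 1

Take $M=L$, $r=\lceil L^{\eta'}\rceil$ and $m=1000r$, with $\eta'>0$ small depending on $\eta$ and $p$. The failure probability and all errors denoted by $\approx$ are then smaller than any power of $1/L$.

**Moment bound.** Put $P^{(l)}(s)=\sum_j\partial_s^l\hat p_j(s)$. Each summand has range $3r$ and norm at most $r^C$. We claim that, for $0\le s\le q$,

$$
\|P^{(l_1)}(s)\cdots P^{(l_w)}(s)\psi\|\le r^CL^{\sum_i(l_i+1)/2}.
\tag{8}
$$

Split each factor into its mean in $\psi$ and a centered part. The means are at most $Lr^C$, which suffices for $l\ge1$. For $l=0$ the mean is at most $r^C$, because it is $\approx0$ at $s=0$ and $s\le2\pi/L$.

Now expand the expectation of a product of $2v$ centered sums. By Lemma 1(c), a term is $\approx0$ if one index is farther than $8r$ from all the others. Only $L^vr^C$ terms remain, which proves Eq. (8).

**Expansion of $z_N$.** Let $F(s)=\langle V_s\rangle$. We have $\partial_s^kV_s^\dagger=V_s^\dagger B_k$, with $B_0=1$ and $B_{k+1}=\partial_sB_k-iP^{(0)}B_k$. Equation (8) gives $|F^{(k)}|\le r^CL^{k/2}$ on $[0,q]$. In particular $F$ stays close to one, and the derivatives of $\ln F$ obey the same bounds. Taylor's theorem yields

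$$
\ln F(q)=\sum_{k=1}^{9}\frac{(iq)^k}{k!}K_k+O(r^CL^{-5}).
$$

Here $K_1\approx0$. For $k\ge2$, Lemma 4 gives $K_k\approx\sum_j\langle\mathsf K_k(j,m)\rangle$, which is real and at most $Lr^C$ in modulus. Direct differentiation gives $\mathrm{Re}\,K_2\approx\langle P^2\rangle$. Lemma 3 and Eq. (5) now imply

$$
g_N\approx4\pi^2n\frac{K_2}{L},\qquad
g_N-D_N=\frac{4\pi^4n}{3L^2}\,\frac{K_4}{L}+O(r^CL^{-4}).
\tag{9}
$$

The continuity equation gives $n_x-\overline{n_x}=p_{x-1}-p_x$. Hence

$$
S(q)=\frac{4\sin^2(q/2)}{L}\sum_{i,j}\cos[q(i-j)]\,\langle p_ip_j\rangle .
$$

Only pairs within distance $8r$ contribute, so $nL^2S(q)=g_N+O(r^CL^{-2})$. This proves (i).

**Existence of the limit.** Let $\rho$ be the product state with site occupation probability $n$. It is a function of $N$ and so commutes with $H$. Put $c_k(m)=\mathbb E\,\mathrm{Tr}\,\rho\,\mathsf K_k(0,m)$. For $m\le m'\le2m$, apply Lemma 4 with $\Gamma=\Lambda_{0,m'}$ and $r=\lfloor m/1000\rfloor$. This gives

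$$
|c_k(m')-c_k(m)|\le Cm^C\big(e^{-\kappa r/2}+e^{-br^\beta}\big).
\tag{10}
$$

Thus $c_k(m)$ converges to a limit $c_k$ faster than any power of $1/m$.

Operators $\mathsf K_k(j,m)$ with disjoint supports commute and are independent under $\mathbb E\,\mathrm{Tr}\,\rho$. Consequently

$$
\mathbb E\,\mathrm{Tr}\,\rho\Big[\sum_j\big(\mathsf K_k(j,m)-c_k(m)\big)\Big]^{2v}\le r^CL^v .
$$

For good disorder, $\sum_j\mathsf K_k(j,m)$ is $\approx$ the conserved ring operator with eigenvalues $\mathrm{Re}\,K_k$. Markov's inequality with large $v$ gives $K_k/L=c_k+O(L^{-1/2+\eta})$, outside a set of probability $O(L^{-p-1})$, for eigenstates sampled from $\rho$. Conditioning on $N=nL$ produces the uniform distribution and costs a factor $O(\sqrt L)$. Equation (9) then gives the two expansions in (ii).

**Positivity of $c_2$.** Since $\overline J\approx0$,

$$
\mathrm{Tr}\,\rho\,P\,i[H,J]\approx\mathrm{Tr}\,\rho J^2=2n(1-n)t^2\sum_j\xi_j^2 .
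$$

The operator $i[H,J]$ is a sum of finite-range terms with zero mean in $\rho$, so its second moment is $O(L)$. The Cauchy–Schwarz inequality shows that $\mathrm{Tr}\,\rho P^2/L$, averaged over good disorder, stays bounded away from zero. This average converges to $c_2$. ∎

## IV. The quantum metric in Anderson localization

**Proposition 1.** *For $U=0$ and $\xi_j\equiv1$, (L) and (G) hold at every $W>0$. For large $W$, the constant $C$ is uniform and $\kappa,b\ge c\ln W$ for some $c>0$.*

*Proof.* The one-body eigenfunctions $\phi_a$ of an open chain satisfy

$$
\mathbb E\sum_a|\phi_a(x)\phi_a(y)|\le Ce^{-\lambda|x-y|}
$$

uniformly in its length [1,2]. At large $W$, the constant $C$ is uniform and $\lambda\ge c\ln W$ [2].

Choose $x_a$ with $|\phi_a(x_a)|\ge m^{-1/2}$. By Markov's inequality, the norm of every $\phi_a$ outside distance $s$ of $x_a$ is at most $m^{1/2}e^{-\lambda s/2}$ for all $s\ge r$, except with probability $Cm^Ce^{-\lambda r/2}$.

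With $f_a$ the corresponding fermion modes, take $\tau_a=1-2f_a^\dagger f_a$ and $\sigma_a=f_a+f_a^\dagger$. A number-conserving operator on an interval commutes with the fermion operators outside it. This proves (L) with $\varphi(s)=\lambda s/2$.

Minami's estimate [15] bounds the probability of two one-body levels in an interval of length $y$ by $C(my)^2$. It holds for any fixed hopping matrix, and hence for both boundary signs on the ring. Covering the spectrum gives $\mathbb P(\delta<y)\le Cm^2y$, which implies (G). ∎

The orbital occupations are independent under $\rho$. Wick's theorem therefore evaluates Eq. (2) as

$$
\ell^2=(1-n)\lim_{m\to\infty}\mathbb E\sum_a\mathrm{Cov}_a(\mathbf 1_{x>0},\,x),
$$

where $\mathrm{Cov}_a$ refers to the distribution $|\phi_a(x)|^2$ on $[-m,m]$. Summing this covariance over the position of the cut gives the position variance of $\phi_a$. This connects the single-particle and half-filled calculations of Ref. [13].

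Reference [13] used medians because averages converged slowly. Heavy tails of the metric are familiar from random matrices [16]. Here the average over disorder and eigenstates is in fact infinite, so convergence in probability cannot be upgraded to convergence in the mean.

**Proposition 2.** *Let $U=0$, $\xi_j\equiv1$, $L\ge5$ and $0<N<L$. For a uniformly drawn eigenstate, $\mathbb E\,g_N=\infty$.*

*Proof.* At constant $\mu_j=W$, the orbitals $\cos kx$ and $\sin kx$ form a doubly degenerate level. Here $k=2\pi/L$ or $\pi/L$, according to the boundary sign.

For nearby $\mu$, the one-body Hamiltonian on the corresponding spectral subspace is a smooth real symmetric $2\times2$ matrix. Its traceless part has two components $(u,v)$. To first order these are the Fourier components of $\mu$ at $2k$, so they can serve as two local coordinates.

The current is imaginary and antisymmetric on this subspace. Its matrix element between the two eigenvectors is therefore close to $2t\sin k\neq0$ in modulus. A fixed fraction of the many-body eigenstates occupies exactly one of the two orbitals, and these states have $g_N\ge c/(u^2+v^2)$. The integral over $(u,v)$ diverges at the origin. ∎

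## V. Many-body localization

We first take $\xi_j$ uniform on $[0,1]$. LLA is the assumption that

$$
\mathbb P(\delta<y)\le C_0^{\,m}y^\nu\qquad(y>0)
\tag{11}
$$

for systems of $m$ sites, with $C_0,\nu>0$ independent of $m$ and of large $W$. Reference [5] assumes this for open chains. We assume it for rings as well.

**Proposition 3.** *Under Eq. (11), for any fixed $t,U$ and sufficiently large $W$, (L) and (G) hold. The constants $C,\beta$ are uniform in $W$, and $\kappa,b\ge c\ln W$.*

*Proof.* Put $Z_x=2n_x-1$, $h_x=\mu_x/2W$ and $\gamma^2=(t+|U|)/W$. Up to a constant, $H/W=\sum_xh_xZ_x+\gamma^2\sum_j\xi_jw_j$, with fixed two-site operators satisfying $\|w_j\|\le1$. This belongs to the class treated in Ref. [5].

For small $\gamma$, Theorem 1 and Corollary 1 of that paper provide a diagonalizing unitary $\mathcal U$, a random set $\mathcal R$, and constants $c,c',\beta,C>0$ with the following two properties. First, every operator $O$ at a site $x$ has an expansion $\mathcal UO\mathcal U^\dagger=\sum_{I\ni x}O_I$ over intervals, with

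$$
\sum_I\gamma^{-c|I\setminus(\mathcal R\cup\{x\})|}\,\|O_I\|\le C\|O\| .
$$

Second, $\mathbb P(|I\cap\mathcal R|\ge|I|/2)\le\gamma^{c'|I|^\beta}$ for every interval $I$.

Take $\tau_x$ and $\sigma_x$ to be the conjugated Pauli $Z$ and $X$ operators. Except with probability $m^2\gamma^{c'r^\beta}$, at least half of the sites of every interval of length $\ge r$ lie outside $\mathcal R$. The tails beyond distance $s\ge r$ are then at most $C\gamma^{cs/2}$. This is (L) with $\varphi(s)=\kappa s$ and $\kappa=\frac c2\ln(1/\gamma)$.

By Eq. (11), (G) fails with probability at most $(C_0e^{-\nu\kappa/1000})^m$. For small $\gamma$ this is at most $e^{-\nu\kappa m/2000}$. ∎

No assumption on level statistics is needed if very weak bonds are common enough. The following argument adapts the weak-link mechanism that Ref. [6] uses for the mixed-field Ising chain.

**Proposition 4.** *Suppose that $\mathbb P(\xi_j\le e^{-e^y})\ge y^{-1/4}$ for all large $y$. Then (L) and (G) hold for all $U$ and all $t,W>0$.*

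*Proof.* Fix arbitrary bond factors in $[0,1]$ on a system with at most $m$ sites. The discriminant $\mathcal D=\prod_{a<a'}(E_a-E_{a'})^2$ is a polynomial in $\mu$ of degree at most $4^m$. Its top-degree part is the discriminant of $\sum_j\mu_jn_j$, which is nonzero and has integer coefficients. The coefficients of a polynomial are bounded by $C^{m\deg}$ times its supremum on the disorder cube, so $\sup|\mathcal D|\ge\exp(-C^m)$.

The multivariate Remez inequality [17] bounds this supremum by $(4m/\lambda)^{\deg\mathcal D}$ times the supremum on any subset of relative volume $\lambda$. Take $\lambda=e^{-m}$ and use $|\mathcal D|\le\delta^2(Cm)^{4^m}$. This gives a constant $C_1$ with

$$
\mathbb P\big(\delta<\exp(-C_1^m)\big)\le e^{-m}.
\tag{12}
$$

Thus (G) holds with $\varphi(s)=e^{Bs}$ and $B$ large.

For (L) we may assume that $r$ is large. Set $s_k=2^kr$ and $w_k=\exp(-e^{s_k^2})$. Define level-$k$ blocks by cutting all bonds with $\xi_j\le w_k$. At the first level with $s_k\ge m$, take the whole chain as one block. Except with probability $Cm\,e^{-\sqrt r}$, all level-$k$ blocks have at most $s_k$ sites.

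By Eq. (12), except with probability $Cm\,e^{-r}$, each level-$(k+1)$ block with its level-$k$ cuts still open has spacing at least $\exp(-C_1^{2s_k})$. Closing these cuts is a perturbation of norm at most $Cs_kw_k$. It therefore changes the eigenbasis by a unitary on that block within $w_k^{1/2}$ of the identity.

Diagonalize the level-0 blocks and apply these unitaries in turn. Each dressed Pauli operator is then within $Cw_k^{1/2}$ of an operator on its level-$k$ block. For $s_k\le s<2s_k$, its tail beyond distance $s$ is at most $C\exp(-\frac12e^{s^2/4})\le C'e^{-\varphi(s)}$. This is (L) with $\beta=1/2$. ∎

## VI. Localization length

At strong disorder the constants in Theorem 1 can be computed. We return to the original energy units.

**Theorem 2.** *In the setting of Proposition 1 or Proposition 3, fix $t,U,n$ and let $W\to\infty$. With $\bar\xi=\mathbb E\,\xi_j$,*

$$
\ell^2=\frac{\pi(1-n)\bar\xi\,t}{2W}\,[1+o(1)],\qquad
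\lim_{L\to\infty}L^2\Delta=\frac{\pi^2}{24}\,[1+o(1)] .
$$

*Proof.* Since $\kappa,b\ge c\ln W$, summing Eq. (10) over dyadic scales gives $c_k=c_k(m)+O(W^{-2})$ for a sufficiently large fixed $m$. It remains to treat this fixed chain.

Let $G$ be the minimum of $|\mu\cdot v|$ over the nonzero differences $v$ of occupation patterns with equal particle number. Then $\mathbb P(G\le y)\le Cy/W$. Fix a large $R$. If $G>R$, each eigenstate is within $O(1/G)$ of a single pattern, and its cumulants of order at least two are $O(G^{-2})$. This region contributes $O(1/RW)$ to $c_k(m)$.

The region $G\le R$ is a finite union of slabs $|\mu\cdot v|\le R$, whose overlaps have probability $O(R^2/W^2)$. In one slab, hold $y=\mu\cdot v$ fixed and scale the other coordinates with $W$. Almost everywhere, the Hamiltonian decouples in the limit into blocks of at most two patterns, differing by $v$.

Only a hop across bond $0$ makes $Q_0$ fluctuate in such a block. These blocks have total weight $2n(1-n)$ in $\rho$, and the density of $y$ is asymptotically $1/2W$. The interaction only shifts $y$ by a bounded amount. After this shift, $Q_0$ is a two-valued variable with second cumulant

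$$
\omega(y)=\frac{\xi_0^2t^2}{y^2+4\xi_0^2t^2}
$$

and fourth cumulant $\omega-6\omega^2$. We have $\int\omega\,dy=\pi\xi_0t/2$ and $\int\omega^2dy=\pi\xi_0t/16$. Dominated convergence, followed by $R\to\infty$, gives

$$
Wc_2\to\frac{\pi}{2}\,n(1-n)\bar\xi\,t,\qquad Wc_4\to\frac{\pi}{8}\,n(1-n)\bar\xi\,t .
$$

Substitution in Eq. (2) proves the theorem. ∎

Thus $c_4\ne0$ at strong disorder, and the exponent $-2$ in Theorem 1 is sharp. The length $\ell$ is set by rare resonant pairs and scales as $W^{-1/2}$. It differs from the exponential decay length, which is of order $1/\ln W$ in the Anderson model.

## VII. Conclusion

Under (L) and (G), the quantum metric of highly excited eigenstates has a finite, deterministic thermodynamic limit, equal to that of Resta's localization parameter. The two quantities differ only at order $L^{-2}$, and the leading difference measures the fourth cumulant of the polarization. The structure factor at the smallest wavevector reproduces the metric to the same order. This extends to localized excited states the relation between structure factor and quantum geometry discussed in Ref. [18].

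These conclusions are unconditional for the Anderson insulator and for interacting rings with weak links. For uniformly distributed bonds they require LLA on chains and rings. For the interacting model with equal bonds simulated in Ref. [13], they remain conditional on (L) and (G), because the construction in Ref. [5] needs bond disorder.

The bound on $g_N-D_N$ covers every eigenstate, including the one at the center of the spectrum. The limiting values are established for typical eigenstates. We have not treated the ergodic regime or the location of the crossover. For numerical work, the results suggest testing whether $L^2\Delta$ saturates, which is a sharper criterion than smallness of $\Delta$.
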